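\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Spin squeezing with local unitary invariance implies distillable entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every multi-qubit state, pure or mixed, whose local unitary
invariant spin squeezing parameter $\tilde\xi_2$ is below 1 is distillable
across some bipartition. At fixed squeezing and contrast $\bar r$, this holds
for all but an exponentially small fraction of the bipartitions. The
distillable entanglement, averaged over bipartitions, is at least
$\bar r\log_2(1/\tilde\xi_2)-5$ ebits, and the coefficient $\bar r$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

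Teleportation and many other quantum protocols consume entanglement in the
form of nearly pure Bell pairs. A mixed state can supply such pairs only if it
can be distilled by local operations and classical communication
(LOCC)~\cite{BDSW}, and some entangled states cannot~\cite{Hor98}. In large
atomic ensembles, entanglement is usually inferred from \emph{spin
squeezing}~\cite{Kit93,Win94,Sor01a}. Our purpose is to decide whether the
entanglement inferred in this way is distillable, across which bipartitions,
and in what amount.

We begin with the existing criteria. For $N$ qubits with collective spin
$\vec J=\frac12\sum_i\vec\sigma_i$, Wineland \textit{et al.}~\cite{Win94}
introduced
\begin{equation}
\xi_2=\sqrt N\,(\Delta J_\perp)_{\min}/|\av{\vec J}|,
\end{equation}
where $J_\perp$ is a component normal to the mean spin. S\o rensen \textit{et
al.}~\cite{Sor01a} showed that $\xi_2<1$ excludes full separability. Usha Devi,
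Wang, and Sanders~\cite{UWS} gave a version that is invariant under local
unitary operations. With $\vec r_i=\av{\vec\sigma_i}$ and $r_i=|\vec r_i|$, it
reads
\begin{equation}
\tilde\xi_2=\min\frac{\Delta\big(\sum_i\hat n_i\cdot\vec\sigma_i\big)}
{\sqrt N\,\bar r},\qquad \bar r=\frac1N\sum_i r_i ,
\label{eq:xi}
\end{equation}
where the minimum is over unit vectors $\hat n_i\perp\vec r_i$. We call $\bar r$
the contrast and assume $\bar r>0$. They proved that $\tilde\xi_2<1$ excludes
full separability, and that $\tilde\xi_2^{-2}=1+C$ for a pure two-qubit state
of concurrence $C$.

Later work added local weights~\cite{GPS}, inequalities for all first and
second collective moments~\cite{Toth09}, and refinements~\cite{Ren} of the
entanglement depth bound of Ref.~\cite{Sor01b}. Fadel \textit{et
al.}~\cite{Fadel21} showed that the entangled part of any decomposition of the
state has weight at least $(2|\av{\vec J}|/N)(1-\xi_2)$; see also
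Ref.~\cite{Mathe}. None of these conclusions entails distillability. Indeed,
states with a positive partial transpose (PPT) across every bipartition can
violate generalized spin squeezing inequalities~\cite{Toth09}, and can beat the
shot-noise limit~\cite{TV}. According to a recent preprint, even a negative
partial transpose does not guarantee distillability~\cite{Faisal}.

More is known inside the symmetric subspace. There, squeezing implies pairwise
entanglement~\cite{WS,Korbicz}, although the concurrence of a pair is at most
$2/N$~\cite{KBI}. Yang, Wei, and Yin~\cite{YWY} recently proved that a
\emph{pure symmetric} state with constant contrast and squeezing parameter
$\xi$ has half-system smooth max-entropy $\Omega(\log(1/\xi))$. They left open
whether a general squeezed state has entanglement entropy of this order across
some bipartition. There are also tests for a prescribed splitting of an
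ensemble~\cite{Gio03,FG20,Vit23}, including bounds on distillable entanglement
from joint measurements on the two parts~\cite{Bergh}.

Without symmetry, the bipartition cannot be prescribed. Consider
\begin{equation}
\ket{\Phi}^{\otimes N/2},\qquad \ket\Phi=(3\ket{00}+\ket{11})/\sqrt{10}.
\label{eq:pairs}
\end{equation}
This state has $\bar r=4/5$ and $\tilde\xi_2^2=5/8$, but it is a product across
every cut that splits no pair. We show that such cuts are always rare. We label
bipartitions by the $2^N$ subsets $A$ of the qubits, write $\E_A$ for the
uniform average, and allow joint operations within $A$ and within its
complement $B$.

Section~II puts the strongest linear coefficient of Ref.~\cite{GPS} in a closed
form $\zeta\le\tilde\xi_2$. Section~III proves the following for arbitrary
$N$-qubit states. (i)~If $\zeta<1$, the state is distillable across some
bipartition. (ii)~Let
\begin{equation}
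\eta=\bar r\,(1-\tilde\xi_2)
\end{equation}
be positive. For all but a fraction $e^{-N\eta/4}$ of the bipartitions, LOCC on
a single copy yields two qubits of mean concurrence above $\eta/8$. (iii)~The
distillable entanglement satisfies
\begin{equation}
\E_A\,E_D(A{:}B)\ \ge\ \bar r\log_2(1/\tilde\xi_2)-5 .
\label{eq:main}
\end{equation}
Statements (i) and (ii) strengthen the criteria of Refs.~\cite{Sor01a,UWS} at
the same threshold. Statement (iii) answers the question of Ref.~\cite{YWY},
extends it to mixed states, and has the optimal coefficient. Section~IV
concludes.

\section{Local unitary invariant squeezing with arbitrary weights}

For vectors $\vec c_i$ of any length and direction, put
\begin{equation}
H=\sum_i\vec c_i\cdot\vec\sigma_i,\qquad q_i=|\vec c_i\times\vec r_i|,
\end{equation}
and define
\begin{equation}
\zeta^2=\min_{\{\vec c_i\}}\frac{(\Delta H)^2}{\sum_i q_i^2},
\label{eq:zeta}
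\end{equation}
over choices with nonzero denominator. A \emph{local frame} is a rotated triple
of Pauli operators $X_i,Y_i,Z_i$ on each qubit, with $X_iY_i=\ii Z_i$. Given
$H$, take $X_i$ along $\vec c_i$, and $Z_i$ along the part of $\vec r_i$ normal
to that axis. In this \emph{adapted} frame, with $x_i=|\vec c_i|$,
\begin{equation}
H=\sum_i x_iX_i,\quad x_i\av{Z_i}=q_i,\quad \av{Y_i}=0 .
\label{eq:frame}
\end{equation}

Gessner, Pezz\`e, and Smerzi~\cite{GPS} showed that fully separable states obey
$\xi_{H,G}\ge1$, where $G=\sum_ig_i$, $g_i=\vec d_i\cdot\vec\sigma_i$, and
\begin{equation}
\xi^2_{H,G}=\frac{4(\Delta H)^2\sum_i(\Delta g_i)^2}{|\av{[H,G]}|^2}.
\end{equation}
An elementary observation lets us treat this whole family at once.

\textbf{Proposition 1}: \textit{The parameter $\zeta$ is invariant under local
unitary operations and equals $\min_{H,G}\xi_{H,G}$. In particular,
$\zeta\le\tilde\xi_2$ and $\zeta\le\xi_2$.}

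\textit{Proof}: The uncertainty relation for $H$ and $Y_i$ gives
$q_i\le\Delta H$. The denominator in Eq.~(\ref{eq:zeta}) therefore vanishes on
the kernel of the numerator, and the minimum is attained as a generalized
eigenvalue of two quadratic forms. A local unitary operation rotates each
$\vec r_i$, and applying the same rotation to $\vec c_i$ restores both forms.

Next, $(\Delta g_i)^2=|\vec d_i|^2-(\vec d_i\cdot\vec r_i)^2$ is at least the
squared length of the part of $\vec d_i$ normal to $\vec r_i$. Hence
\begin{equation}
\tfrac12|\av{[H,G]}|=\Big|\sum_i\vec d_i\cdot(\vec r_i\times\vec c_i)\Big|
\le\sum_iq_i\,\Delta g_i .
\end{equation}
The Cauchy-Schwarz inequality gives
$\xi_{H,G}^2\ge(\Delta H)^2/\sum_iq_i^2$, with equality for
$\vec d_i=\vec r_i\times\vec c_i$. Finally, $\tilde\xi_2$ and $\xi_2$ arise
from unit vectors $\vec c_i,\vec d_i$ on replacing $\sum_i(\Delta g_i)^2$ by
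its upper bound $N$. $\Box$

\section{Relations to distillable entanglement}

Consider LOCC protocols between $A$ and $B$ that act on one copy of $\rho$ and
produce, with probability $p_k$, a two-qubit state $\rho_k$. Let
$\mathcal C_A$ be the supremum of $\sum_kp_kC(\rho_k)$, where $C$ is the
concurrence~\cite{Woo98}.

Every entangled two-qubit state can be locally filtered to Bell fidelity above
$1/2$ and then distilled~\cite{Hor97}. Thus $\mathcal C_A>0$ implies
$E_D(A{:}B)>0$. This implication is uniform in $N$. If $\mathcal C_A>\delta$,
then $C(\rho_k)\ge\delta/2$ with probability at least $\delta/2$. Such states
form a compact set, and each filter works on an open set. So $E_D$ is bounded
below by a positive function of $\delta$ alone.

\subsection{A single bipartition}

Let $\epsilon_i=+1$ for $i\in A$ and $\epsilon_i=-1$ for $i\in B$. The right
side of Eq.~(\ref{eq:cut}) below is nonpositive for states separable across the
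cut; this is the criterion of Giovannetti \textit{et al.}~\cite{Gio03}. For
Gaussian states, the analogous violation is known to imply
distillability~\cite{Giedke}. For arbitrary spin states we have

\textbf{Proposition 2}: \textit{In any local frame, let $H=\sum_ix_iX_i$ and
$G=\sum_iy_iY_i$ with real $x_i,y_i$. Then}
\begin{equation}
4\,\mathcal C_A\sum_i|x_iy_i|\ \ge\
\sum_i\epsilon_ix_iy_i\av{Z_i}-\Delta H\,\Delta G .
\label{eq:cut}
\end{equation}

\textit{Proof}: Extend $C$ homogeneously to unnormalized two-qubit states
$\tau$. It is the convex roof of $2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|$.
Hence conjugation by invertible $L\otimes L'$ multiplies it by
$|\det L\det L'|$~\cite{VDD}, and $C(\tau)\ge-\mathrm{Tr}(\tau V)$ for
\begin{equation}
V=\ket{01}\bra{01}+\ket{10}\bra{10}+\ket{00}\bra{11}+\ket{11}\bra{00}.
\end{equation}

Put $K_i=x_iX_i+\ii\epsilon_iy_iY_i$, $\mu=\av H+\ii\av G$,
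$K_A=\sum_{i\in A}K_i-\mu$, and $K_B=\sum_{i\in B}K_i$. Direct expansion gives
\begin{align}
W&\equiv\av{K_A^\dagger K_A+K_B^\dagger K_B+K_AK_B+K_A^\dagger K_B^\dagger}
\notag\\
&=(\Delta H)^2+(\Delta G)^2-2\sum_i\epsilon_ix_iy_i\av{Z_i}.
\label{eq:W}
\end{align}

We now construct local operations that turn $V$ into $W$. Let
$l_i=|x_i|+|y_i|$. On qubit $i$, take the $\pm1$ eigenvectors of $X_i$ with
squared norm $|x_i|/l_i$ and labels $\pm l_i\,\mathrm{sgn}\,x_i$. Add those of
$Y_i$ with squared norm $|y_i|/l_i$ and labels
$\pm\ii l_i\,\mathrm{sgn}(\epsilon_iy_i)$. (If $l_i=0$, take any orthonormal
basis with zero labels.) These vectors resolve the identity, and they resolve
$K_i$ when weighted by their labels.

Let $\ket a$ run over their tensor products on $A$, and let $\lambda_a$ be the
sum of the labels minus $\mu$. Then
\begin{equation}
\sum_a\ket a\bra a=\openone,\qquad \sum_a\lambda_a\ket a\bra a=K_A .
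\end{equation}
Define $\bra{a'}=\bra a(K_A-\lambda_a)$. In the following difference, $\mu$ and
all terms involving two different qubits cancel:
\begin{align}
\sum_a\ket{a'}\bra{a'}&=\sum_a|\lambda_a|^2\ket a\bra a-K_A^\dagger K_A\notag\\
&=\sum_{i\in A}(l_i^2-K_i^\dagger K_i)\notag\\
&=2\sum_{i\in A}(|x_iy_i|+\epsilon_ix_iy_iZ_i)\le4m_A ,
\end{align}
where $m_A=\sum_{i\in A}|x_iy_i|$. For any $s_A>2\sqrt{m_A}$, the operators
\begin{equation}
F_a=\big(\ket0\bra a+s_A^{-1}\ket1\bra{a'}\big)/\sqrt2
\end{equation}
therefore satisfy $\sum_aF_a^\dagger F_a\le\openone$. They are Kraus operators
of a local operation from $A$ to one qubit. Construct $F_b$ on $B$ in the same
way, without $\mu$, and set
$\tau_{ab}=(F_a\otimes F_b)\rho(F_a\otimes F_b)^\dagger$.

The matrix
$L_a=\left(\begin{smallmatrix}1&0\\ \lambda_a&s_A\end{smallmatrix}\right)$ has
determinant $s_A$, and
\begin{equation}
L_aF_a=\big(\ket0\bra a+\ket1\bra aK_A\big)/\sqrt2 .
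\end{equation}
Let $\tau'_{ab}$ be $\tau_{ab}$ conjugated by $L_a\otimes L_b$. Summing over
$a$ and $b$ gives $\sum_{ab}\mathrm{Tr}(\tau'_{ab}V)=W/4$, so that
\begin{equation}
s_As_B\,\mathcal C_A\ge\sum_{ab}C(\tau'_{ab})\ge-W/4 .
\end{equation}
Let $s_As_B$ decrease to $4\sqrt{m_Am_B}\le2\sum_i|x_iy_i|$. We obtain
$8\,\mathcal C_A\sum_i|x_iy_i|\ge-W$. Finally, replace $(x_i,y_i)$ by
$(sx_i,y_i/s)$ in Eq.~(\ref{eq:W}) and optimize over $s>0$. $\Box$

As an example, take a permutation invariant state with $\xi_2<1$, which need not
lie in the symmetric subspace. Use the common frame of the squeezed and mean
spin directions, and let $|A|=fN$. Choose $x_i=1$, with $y_i=1/|A|$ on $A$ and
$y_i=-1/|B|$ on $B$. The uncertainty relation forces $\av{Y_1Y_2}\ge0$, so
$(\Delta G)^2=(1-\av{Y_1Y_2})\sum_iy_i^2\le1/[Nf(1-f)]$. Thus
\begin{equation}
\mathcal C_A\ge\frac{\bar r}4\left(1-\frac{\xi_2}{2\sqrt{f(1-f)}}\right).
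\label{eq:PI}
\end{equation}

\subsection{Almost all bipartitions}

For a general state, squeezing does not tell us which $G$ has a small variance.
We will choose $G$ as a function of the bipartition, in such a way that the
unknown correlations $\av{Y_iY_j}$ cancel on average.

For $\delta\ge0$, let $n_\delta$ be the number of subsets $A$ with
$\mathcal C_A\le\delta$. With $h$ the binary entropy, define on $[0,1]$
\begin{equation}
\varphi(t)=h\Big(\frac{1-\sqrt{1-t}}2\Big)
=1-\sum_{k\ge1}\frac{(1-t)^k}{2k(2k-1)\ln2}.
\end{equation}
This is the entropy of a random sign of variance $t$. The series shows that
$\varphi$ is increasing, concave, and at most $1-(1-t)/(2\ln2)$.

\textbf{Proposition 3}: \textit{(a) Every $N$-qubit state satisfies}
\begin{equation}
\E_A\,\mathcal C_A\ge\frac\eta4,\qquad
\frac{n_\delta}{2^N}\le e^{-N(\eta-4\delta)/2}.
\label{eq:count}
\end{equation}
\textit{(b) If all $r_i$ are equal and
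$s\equiv\tilde\xi_2+4\delta/\bar r\le1$, then $n_\delta\le2^{N\varphi(s^2)}$.}

\noindent\textit{(c) Let $N_{\mathrm{eff}}=\sum_iq_i^2/\max_iq_i^2\ge1$ for a
minimizer in Eq.~(\ref{eq:zeta}). Then
$n_0/2^N\le e^{-N_{\mathrm{eff}}(1-\zeta^2)/2}$. In particular, $\zeta<1$
implies distillability across some bipartition.}

\textit{Proof}: Fix $H$ and its adapted frame. For any probability distribution
of the signs $\epsilon_i$, put
\begin{equation}
e_i=\epsilon_i-\E[\epsilon_i\,|\,\epsilon_1,\dots,\epsilon_{i-1}],\qquad
t_i=\E e_i^2\le1 .
\end{equation}
These are martingale differences, so $\E e_ie_j=0$ for $i\ne j$, and
$\E\epsilon_ie_i=t_i$. Choose $y_i=w_ie_i$ with fixed weights $w_i\ge0$, and
write $T=\sum_iw_i^2t_i$. Then
\begin{equation}
\E\av{G^2}=\sum_{ij}w_iw_j\av{Y_iY_j}\,\E e_ie_j=T .
\end{equation}
By the Cauchy-Schwarz inequality, $\E\,\Delta G\le\sqrt T$ and
$\E\sum_i|x_iy_i|\le\|x\|\sqrt T$, where $\|x\|^2=\sum_ix_i^2$.

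For the minimizer in Eq.~(\ref{eq:xi}) we have $x_i=1$, $q_i=r_i$, and
$\Delta H=\sqrt N\,\bar r\tilde\xi_2$. Take $w_i=1$ and independent uniform
signs, so that $e_i=\epsilon_i$. The average of Eq.~(\ref{eq:cut}) then gives
$4N\,\E_A\mathcal C_A\ge N\eta$.

Now draw $A$ uniformly from the $n_\delta$ subsets with
$\mathcal C_A\le\delta$, of which the empty set is one. For any $H$, the
average of Eq.~(\ref{eq:cut}) gives
\begin{equation}
\sum_iq_iw_it_i\le\big(\Delta H+4\delta\|x\|\big)\sqrt T .
\label{eq:key}
\end{equation}
The entropy of this distribution is $\log_2n_\delta$, and $t_i$ is the mean
conditional variance of $\epsilon_i$. Put $t=\sum_it_i/N$. The chain rule for
entropy and the concavity of $\varphi$ give
\begin{equation}
\log_2n_\delta\le\sum_i\varphi(t_i)\le N\varphi(t)
\le N-\frac{N(1-t)}{2\ln2}.
\label{eq:chain}
\end{equation}

It remains to bound $t$. With the minimizer in Eq.~(\ref{eq:xi}) and $w_i=1$,
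Eq.~(\ref{eq:key}) reads
\begin{equation}
\frac1N\sum_ir_it_i\le(\bar r\tilde\xi_2+4\delta)\sqrt t .
\end{equation}
Since $r_i\le1$, the left side is at least $\bar r-(1-t)$. Using $\sqrt t\le1$
we find $1-t\ge\eta-4\delta$, which proves (a). If all $r_i$ are equal, the
left side is $\bar rt$, so $t\le s^2$, which proves (b).

For (c), use the minimizer in Eq.~(\ref{eq:zeta}), $w_i=q_i$, and $\delta=0$.
Equation~(\ref{eq:key}) gives $\sum_iq_i^2t_i\le\zeta^2\sum_iq_i^2$, and
therefore $N(1-t)\ge N_{\mathrm{eff}}(1-\zeta^2)$. $\Box$

It follows that \emph{a state that is PPT across every bipartition is never
spin squeezed} in the sense of $\xi_2$, $\tilde\xi_2$, or any $\xi_{H,G}$. The
metrological gain of the PPT states of Ref.~\cite{TV} therefore cannot appear
as Wineland squeezing.

Both bounds in Eq.~(\ref{eq:count}) have the correct order in $\eta$. Put a
fraction $\gamma$ of the qubits into pairs $\ket\Phi$ of Eq.~(\ref{eq:pairs}),
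and the rest into $\ket0$. Then
$\eta=1-\gamma/5-\sqrt{1-3\gamma/5}\ge\gamma/10$, and
$n_0/2^N=2^{-\gamma N/2}\ge2^{-5N\eta}$. The mixture of
$\ket\Phi^{\otimes N/2}$ and $\ket0^{\otimes N}$ with weights $\gamma$ and
$1-\gamma$ has the same $\eta$. By convexity it has
$\mathcal C_A\le\gamma\le10\eta$ for every $A$.

For part (b) we can match the exponent itself.

\textbf{Proposition 4}: \textit{Let $0<f<1/2$ and $2\sqrt{f(1-f)}<\xi<1$. For
every sufficiently small $r>0$ there are permutation invariant states $\rho_N$
such that, as $N\to\infty$, we have $\bar r\to r$,
$\tilde\xi_2\le\xi_2\to\xi$, and $\mathcal C_A\to0$ for
$|A|=\lfloor fN\rfloor$.}

\textit{Proof}: Let $\tau=(\openone+rZ)/2$, $\hat x=\sum_iX_i/\sqrt N$, and
$(1+4\beta)^{-1}=r^2\xi^2$. Define
\begin{equation}
\rho_N\propto\E_s\big[e^{\ii s\hat x-\beta\hat x^2}\,\tau^{\otimes N}\,
e^{-\ii s\hat x-\beta\hat x^2}\big],
\end{equation}
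where $s$ is a centered Gaussian variable of large fixed variance. By symmetry
the mean spin lies along $z$. By the central limit theorem, the trace of the
right side tends to $r\xi>0$, and $(\Delta\hat x)^2\to r^2\xi^2$.

We pass to the standard oscillator limit~\cite{GK}. Decompose each side into
irreducible spin blocks, and identify the state with $J_z=j-n$ with the Fock
state $\ket n$. On each block the initial state is diagonal, with weights
proportional to $[(1-r)/(1+r)]^n$. Since $n$ has bounded mean, the law of large
numbers for $J_z$ gives $2j_A/N\to rf$ and $2j_B/N\to r(1-f)$ in probability.
The same holds in $\rho_N$, because the filter preserves the blocks and
succeeds with probability bounded away from zero.

Along any sequence of such blocks, the initial state converges in trace norm to
a two-mode thermal state. Its quadratures, with $[Q,P]=\ii$, have variance
$1/2r$. On finite combinations of Fock states,
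\begin{equation}
\hat x\to\sqrt{2r}\,\big(\sqrt f\,Q_A+\sqrt{1-f}\,Q_B\big).
\end{equation}
These vectors form a core, so bounded continuous functions of $\hat x$ converge
strongly~\cite{RS}. The blocks of $\rho_N$ thus converge in trace norm to a
Gaussian state. It has no $QP$ correlations, and its covariance matrices obey
\begin{align}
2V_Q&=r\xi^2\,u_+u_+^T+r^{-1}u_-u_-^T,\notag\\
2V_P&=L\,u_+u_+^T+r^{-1}u_-u_-^T .
\end{align}
Here $u_+=(\sqrt f,\sqrt{1-f})^T$, $u_-=(\sqrt{1-f},-\sqrt f)^T$, and $L$ grows
without bound with the variance of $s$. The Fock numbers stay bounded in
probability, so $\bar r\to r$ and $\xi_2\to\xi$.

Let $g=\sqrt{(1-f)/f}$, $D=r\xi\,\mathrm{diag}(g,1/g)$, and
$b=2\sqrt{f(1-f)}/\xi<1$. Then
\begin{equation}
\mathrm{Tr}[(2V_Q)^{-1}D]\le b+r^2\xi g,\quad u_-^TD^{-1}u_-=\frac br .
\end{equation}
The first relation gives $2V_Q\ge D$ for small $r$. The second gives
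$2V_P\ge D^{-1}$ for large $L$. The limit is therefore a mixture of displaced
copies of the pure product state with covariances $D/2$ and
$D^{-1}/2$~\cite{WW}, and it is separable. Truncating it locally to each block
shows that $\rho_N$ is within trace distance $o(1)$ of a state separable across
the cut.

By compactness, for each $\varepsilon>0$ there is a $K$ such that
$C(\omega)\le\varepsilon\,\mathrm{Tr}\,\omega+K\|\omega-\sigma\|_1$ for all
two-qubit $\omega\ge0$ and separable $\sigma\ge0$. Summing over the outcomes of
any protocol gives $\mathcal C_A\le\varepsilon+o(1)$. $\Box$

For these states and any $\delta>0$, we eventually have
$n_\delta\ge\binom N{\lfloor fN\rfloor}=2^{N\varphi(4f(1-f))-o(N)}$. Letting
$4f(1-f)\to\xi^2$ and $\delta/r\to0$ shows that $\varphi$ in Proposition~3(b)
cannot be replaced by a smaller continuous function. The threshold in
Eq.~(\ref{eq:PI}) is sharp in the same limit.

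\subsection{Strongly squeezed states}

Two qubits hold at most one ebit, so strong squeezing calls for another
protocol. It also applies near Dicke states, which have no mean spin. In any
local frame let $\mathcal J_x=\frac12\sum_iX_i$, and similarly for $y$ and $z$.
Put $v=(\Delta\mathcal J_x)^2$, and let $\ell$ be the largest of
\begin{equation}
0,\quad\frac{2\av{\mathcal J_z}-2\sqrt{N+2}}{N+4},\quad
\frac{4\av{\mathcal J_y^2+\mathcal J_z^2}-2N}{(N+4)^2}.
\label{eq:ell}
\end{equation}

\textbf{Proposition 5}: \textit{Every $N$-qubit state satisfies}
\begin{equation}
\E_A\,E_D(A{:}B)\ \ge\ \ell\log_2\frac{\ell\sqrt N}{2\pi e\sqrt{v+1/12}},
\label{eq:ED}
\end{equation}
\textit{and hence also Eq.~(\ref{eq:main}).}

\textit{Proof}: Each side first measures its total spin $j$ and the
multiplicity label. This preserves all moments of the collective spins of $A$
and $B$, and leaves each side with one spin $j$. Let $\ket m$ be the eigenbasis
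of its $J_x$, with raising operator $J_+=J_y+\ii J_z$. Each side then applies
the measurement with Kraus operators $M_u=\sum_mc_m(u)\ket m\bra m$,
$0\le u\le1$, where $c_m\ge0$ and
\begin{equation}
c_m(u)^2=(2j+1)\binom{2j}{j+m}u^{j+m}(1-u)^{j-m}.
\end{equation}
The integrands in $u$ below are polynomials, so Gauss quadrature reduces this
to a measurement with finitely many outcomes. Let $k$ denote the uniformly
random $A$ together with all outcomes, and let $\rho_k$ be the remaining state.

For the analysis only, imagine that each side next measures its phase, with the
measure $\ket\phi\bra\phi\,d\phi/2\pi$ and $\ket\phi=\sum_me^{-\ii m\phi}\ket m$.
The combined measure $d\Omega=M_u\ket\phi\bra\phi M_u\,du\,d\phi/2\pi$ is that
of spin coherent states~\cite{ACGT}. For
$\lambda=2(j+1)\sqrt{u(1-u)}\,e^{\ii\phi}$, Euler's beta integral gives
$\int\lambda\,d\Omega=J_+$ and
\begin{align}
\int|\lambda|^2d\Omega&=\frac{2j+2}{2j+3}\big[(j+1)^2-J_x^2\big]\notag\\
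&\le J_y^2+J_z^2+j+1 .
\end{align}
We have $j_A+j_B\le N/2$ and
$\E_A\av{(\mathcal J^A_y-\mathcal J^B_y)^2}=N/4$, and likewise for $z$.
Averaging over $A$ and all outcomes therefore yields
\begin{align}
\E|\lambda_A-\lambda_B|^2&\le N+2,\qquad
\E|\lambda_A+\lambda_B|\ge\av{\mathcal J_z},\notag\\
4\,\E\,\mathrm{Re}(\lambda_A\lambda_B^*)
&=\av{\mathcal J_y^2+\mathcal J_z^2}-N/2 .
\label{eq:moments}
\end{align}

The quantity $\kappa=4\sqrt{|\lambda_A\lambda_B|}/(N+4)$ depends only on $k$.
It lies in $[0,1]$, because $|\lambda|\le j+1$. Moreover,
\begin{align}
\kappa&\ge2\big(|\lambda_A+\lambda_B|-|\lambda_A-\lambda_B|\big)/(N+4),\notag\\
\kappa&\ge\kappa^2\ge16\,\mathrm{Re}(\lambda_A\lambda_B^*)/(N+4)^2 .
\end{align}
Thus $\bar\kappa\equiv\E\kappa\ge\ell$. Let $\phi\in(-\pi,\pi]$ now denote the
difference of the two phases. From
$|\lambda_A-\lambda_B|^2\ge4|\lambda_A\lambda_B|\sin^2(\phi/2)$ and
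$|\sin(\phi/2)|\ge|\phi|/\pi$ we get
\begin{equation}
|\phi|\le\frac{2\pi|\lambda_A-\lambda_B|}{\kappa\,(N+4)}.
\label{eq:phase}
\end{equation}

By the hashing inequality~\cite{DW}, $\rho_k$ can be distilled at the rate
$I_k=S(B)-S(AB)$. We bound $I_k$ by the relative entropy argument for
uncertainty relations with quantum memory~\cite{Berta,Coles}. Let $\rho_k'$ be
$\rho_k$ dephased in the basis $\ket m$ of $A$. Then
\begin{equation}
I_k=S(\rho_k\|\rho'_k)-S(A|B)_{\rho'_k}.
\end{equation}
In $\rho_k'$ the variable $\phi$ is uniform. By monotonicity, the first term is
at least $\log_22\pi$ minus the differential entropy of $\phi$ in $\rho_k$. The
second term is at most the Shannon entropy of $m_A+m_B$.

A real variable of variance $a$ has differential entropy at most
$\frac12\log_2(2\pi ea)$. For a variable with integer spacing, the Shannon
entropy obeys this bound with $a+1/12$ in place of $a$~\cite{CT}. Let $v_k$ be
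the variance of $\mathcal J_x$ in $\rho_k$, and let
$b_k=\E[\,|\lambda_A-\lambda_B|^2\,|\,k]$. With Eq.~(\ref{eq:phase}) we obtain
\begin{equation}
I_k\ge\log_2\frac{\kappa\,(N+4)}{2\pi e\sqrt{b_k(v_k+1/12)}}.
\end{equation}

The parties sort their copies by $k$ and discard those with $I_k<0$. Hence
$\E_AE_D\ge\E\max(I_k,0)\ge\E(\kappa I_k)$. All Kraus operators commute with
$\mathcal J_x$, so $\E v_k\le v$. The log-sum and Cauchy-Schwarz inequalities
now give
\begin{equation}
\E_AE_D\ge\bar\kappa\log_2
\frac{\bar\kappa\,(N+4)}{2\pi e\sqrt{(N+2)(v+1/12)}}.
\end{equation}
The right side increases with $\bar\kappa$ wherever it is positive, and
$N+4\ge\sqrt{N(N+2)}$. This proves Eq.~(\ref{eq:ED}).

For Eq.~(\ref{eq:main}) we may assume $\tilde\xi_2\le1$. In the adapted frame
of Eq.~(\ref{eq:xi}), $\av{\mathcal J_z}=N\bar r/2$, so
$\bar r-3/\sqrt N\le\ell\le1$. The uncertainty relation with
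$\Delta\mathcal J_y\le N/2$ gives $\tilde\xi_2^2\ge1/N$, whence
$v+1/12\le N\tilde\xi_2^2/3$. The right side of Eq.~(\ref{eq:ED}) is therefore
at least
\begin{equation}
\bar r\log_2\frac1{\tilde\xi_2}-\frac{3\log_2N}{2\sqrt N}
-\ell\log_2\frac{2\pi e}{\sqrt3\,\ell}.
\end{equation}
The two subtracted terms are at most $1.6$ and $3.31$. $\Box$

To see that these bounds are tight, take $N$ even and an odd $w\le\sqrt N$. In
the symmetric subspace, rotate $w^{-1/2}\sum_{|m|<w/2}\ket m$ about $x$ by a
uniform angle in $[-\alpha,\alpha]$, and call the resulting mixture
$\sigma_\alpha$. The phase-averaged coherent state
$\sigma=\sum_m2^{-N}\binom N{N/2+m}\ket m\bra m$ is fully separable, and
\begin{equation}
\sigma_\alpha\le\frac\pi\alpha\,\sigma_\pi\le\frac{c\sqrt N}{\alpha w}\,\sigma
\end{equation}
for an absolute constant $c$. Let $\rho=p\sigma_\alpha+(1-p)\nu$, where $\nu$
is the uniform mixture of the product $X$ eigenstates with $J_x=0$. The
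relative entropy of entanglement is convex and bounds $E_D$ from
above~\cite{VP}. So every bipartition has
\begin{equation}
E_D\le p\log_2\frac{c\sqrt N}{\alpha w}.
\label{eq:upper}
\end{equation}
Here $\ell\ge p-O(1/N)$ and $v+1/12\le w^2/12$. For $\alpha=\pi$,
Eq.~(\ref{eq:ED}) thus matches Eq.~(\ref{eq:upper}) up to an additive constant.
For small fixed $\alpha$ and $w\sim N^{1/4}$, we have
$\bar r\to p\sin\alpha/\alpha$ and $\tilde\xi_2=O(w/\sqrt N)$. Since $\alpha$
is arbitrary, \emph{the coefficient $\bar r$ in Eq.~(\ref{eq:main}) cannot be
increased}.

For a pure state $\psi$, $E_D$ is the von Neumann entanglement entropy. The
squeezed states of Ref.~\cite{YWY} have $\ell=\Theta(1)$, $v\le N\xi^2/4$, and
$\xi=\Omega(N^{-1/2})$. Equation~(\ref{eq:ED}) therefore gives a bipartition
with entropy $\Omega(\log(1/\xi))$, with no symmetry assumption.

The same measurement also controls the smooth max-entropy used in that work.
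The event $\kappa\ge\ell/4$ has probability at least $3\ell/4$. By
Eqs.~(\ref{eq:moments}) and (\ref{eq:phase}) and Markov's inequality, for some
$A$ the event $|\phi|\le\theta\equiv16\pi/\sqrt{\ell^3N}$ has probability at
least $\ell/2$. Let $\Pi$ project onto the $w\le1+8\sqrt{v/\ell}$ eigenvalues
of $\mathcal J_x$ within $4\sqrt{v/\ell}$ of its mean. Let $\chi$ have Schmidt
rank $R$, norm at most 1, and $\|\chi-\psi\|\le\sqrt\ell/4$. Chebyshev's
inequality gives $\|\Pi\chi-\psi\|\le\sqrt\ell/2$, so the event
$|\phi|\le\theta$ has weight at least $\ell/25$ in $\Pi\chi$.

On the other hand, the local Kraus operators commute with $\Pi$. They map
$\chi$ to coefficient matrices $\chi^{(k)}$ of rank at most $R$. The density of
$\phi$ in $\Pi\chi$ is
\begin{equation}
\frac1{2\pi}\sum_{k}\sum_M\Big|\sum_m\chi^{(k)}_{m,M-m}e^{\ii m\phi}\Big|^2
\le\frac{wR}{2\pi},
\end{equation}
where $M$ runs over the $w$ retained values. The bound holds because each inner
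sum is at most the trace norm of $\chi^{(k)}$, and hence at most
$\sqrt R\,\|\chi^{(k)}\|_2$. Thus $wR\theta/\pi\ge\ell/25$, which gives
\begin{equation}
R\ge\frac{\ell^3\sqrt N}{400\,(1+8\sqrt v)}.
\end{equation}
For the states of Ref.~\cite{YWY}, symmetric or not, this is a smooth
max-entropy of at least $\log_2(1/\xi)-O(1)$, for any smoothing parameter up to
$\ell/16$.

\section{Conclusion}

Spin squeezing of an arbitrary multi-qubit state certifies distillable
entanglement. We found that (i)~$\zeta<1$, and in particular $\tilde\xi_2<1$,
suffices for distillability across some bipartition; (ii)~at fixed squeezing
and contrast, one copy yields a concurrence bounded away from zero across all
but an exponentially small fraction of the bipartitions; and (iii)~the mean
distillable entanglement grows at least as $\bar r\log_2(1/\tilde\xi_2)$, with
the optimal coefficient. We have not optimized the numerical constants in
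Eqs.~(\ref{eq:main}) and (\ref{eq:count}). The optimality of $\varphi$ is
established for concurrences that vanish as $N\to\infty$; whether it also holds
for exactly undistillable cuts is left open.

\end{document}
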